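\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pM}{\partial\mathcal{M}}
\newcommand{\cM}{\overline{\mathcal{M}}}
\newcommand{\hn}{\mathcal{H}^2}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1: #2}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\title[Minimal surfaces with a fixed contact angle]{A short construction of minimal surfaces\\ with a fixed contact angle}
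\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of a theorem of De Masi and De Philippis: every bounded convex $C^{2,\alpha}$ domain of $\R^3$ contains an embedded minimal surface meeting its boundary at a given angle. The Almgren--Pitts scheme is replaced by an elementary argument on the connected components of the sublevel sets of the capillarity energy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main result}
Minimal surfaces meeting the wall of a container at a constant angle are the critical points of the capillarity energy. The absolute minimizer of this energy is the empty set, so it is natural to look for them by min-max methods. For the right angle, embedded solutions in convex bodies were found by Gr\"uter and Jost \cite{GJ}. For the other angles, De Masi and De Philippis \cite{DD} proved the following result.

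\begin{theorem}\label{thm:main}
Let $\theta\in(0,\pi/2)$ and let $\M\subset\R^3$ be bounded, open and convex, with boundary of class $C^{2,\alpha}$ and outer unit normal $N$. There is a non-empty compact embedded minimal surface $\Sigma\subset\cM$, of class $C^{2,\alpha}$ up to its boundary $\partial\Sigma=\Sigma\cap\pM$, whose outer unit conormal $\eta$ satisfies
\[
\eta\cdot N=\sin\theta\qquad\text{on }\partial\Sigma .
\]
\end{theorem}

Independently, Li, Zhou and Zhu \cite{LZZ} constructed capillary surfaces in general smooth $3$-manifolds, allowing sheets to touch. Both works adapt the Almgren--Pitts theory \cite{Pitts,CD,DT} to the capillarity energy. There is also a parametric approach, which yields possibly branched immersed discs, see Cheng \cite{Cheng} and, for higher codimension, Gao and Zhu \cite{GZ}.

The purpose of this note is to prove Theorem \ref{thm:main} without the Almgren--Pitts theory. We need no pull-tight procedure, combinatorial lemma, almost minimizing varifolds, replacements or analysis of tangent cones. Apart from textbook material, we quote only the second variation formula and the regularity theorem for \emph{minimizers} of the capillarity energy \cite{Taylor,DM1}. Both are also used in \cite{DD} and \cite{LZZ}. The convexity of $\M$ need not be strict.

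\subsection{Sketch of the argument and structure of the paper}
We regard the capillarity energy $F_a$ as a function on the subsets of $\M$, endowed with the $L^1$ distance. Its sublevel sets are compact. Let $m_0$ be the first level at which $\emptyset$ and $\M$ lie in the same connected component.

Fix a small ball $B$. Starting from any set, we can move inside a connected family of sets, without changing anything in $B$ and without exceeding the initial energy, until we reach a local minimizer in $\R^3\setminus\overline B$. Suppose that these local minimizers are always trivial away from $B$. Take a set $\Omega$ at which the two valleys of $\emptyset$ and $\M$ meet, and descend from it on both sides. This gives an optimal way of crossing the pass along which \emph{all sets agree with $\Omega$ in $B$}. A better competitor for $\Omega$ in $B$ would lower the energy of all these sets at once, against the definition of $m_0$. Hence $\Omega$ minimizes $F_a$ in small balls, and so it is regular. This is the whole min-max argument, and it is carried out in Section \ref{sec:minmax}.

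The only alternative is that there are non-trivial local minimizers outside arbitrarily small balls around some point. Their boundaries are regular and stable. In Section \ref{sec:compactness} we pass to the limit, and in Section \ref{sec:regularity} we show that the limit extends across the point to an embedded disc. Convexity is used only in these two sections.

Several ideas have earlier sources. Mountain passes defined through compact connected sets go back to Courant \cite{Courant}. Playing two disjoint regions against each other is an idea of Almgren and Pitts, and our descent is a relative of the constrained minimization in \cite{Pitts,DT,DD}. The closest work in spirit is that of Chodosh, Liokumovich and Spolaor \cite{CLS}. They use optimal nested sweepouts and homotopic minimizers to obtain one-sided minimizing properties of min-max hypersurfaces, but they take regularity from the Almgren--Pitts theory. Treating separately the case in which stable surfaces exist is also a known device, see for instance \cite{Song}. The sources of the individual estimates are given where they are proved.

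\section{Notations and known results}\label{sec:notations}

\subsection{Basic notations}
We set $a=\cos\theta\in(0,1)$ and extend $N$ to a field in $C^1_c(\R^3;\R^3)$ with $|N|\le1$. Balls $B_r(x)$ are open, and $B_r=B_r(0)$. For a plane $S$, we write $P_S$ for the orthogonal projection on $S$ and $\dive_S$ for the tangential divergence. The positive constants $c,C$ may change from line to line.

If the origin is placed at a point of $\cM$, then near $0$ there is a $C^1$ field $Y$, tangent to $\pM$, such that for some $C_0>0$ and every plane $S$
\begin{equation}\label{eq:Y}
|Y(x)-x|\le C_0|x|^2,\qquad |\dive_SY(x)-2|\le C_0|x| .
\end{equation}
Indeed, if $0\in\M$ we take $Y=x$. If $0\in\pM$ and $\pM$ is locally the graph $\{x_3=f(x')\}$ with $\nabla f(0)=0$, we take $Y=x+(x'\cdot\nabla f-f)e_3$.

\subsection{Capillarity energy}
The letters $\Omega,\Xi,E$ denote subsets of $\M$ of finite perimeter, up to null sets, see \cite{Maggi}. The distance between two of them is the volume $|\Omega\Delta\Omega'|$. We split the reduced boundary into $\partial_i\Omega=\partial^*\Omega\cap\M$ and $\partial_b\Omega=\partial^*\Omega\cap\pM$, and we put
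\[
\mu_\Omega=\hn\llcorner\partial_i\Omega+a\,\hn\llcorner\partial_b\Omega,\qquad
F_a(\Omega)=\mu_\Omega(\R^3),\qquad \K_\lambda=\{\Omega:F_a(\Omega)\le\lambda\}.
\]
In terms of the perimeter, $\mu_\Omega(U)=(1-a)P(\Omega;U\cap\M)+aP(\Omega;U)$. Hence $\Omega\mapsto\int f\,d\mu_\Omega$ is lower semicontinuous for every continuous $f\ge0$, and $\K_\lambda$ is a compact metric space. Two sets which agree in an open set have the same measure $\mu_\Omega$ there. We also note that
\begin{equation}\label{eq:complement}
F_a(\M\setminus E)=F_a(\M)+\hn(\partial_iE)-a\hn(\partial_bE).
\end{equation}

\begin{defi}[Local minimizers]
A set $\Omega$ is a \emph{local minimizer} in an open set $U\subset\R^3$ if there is $\delta>0$ such that $F_a(\Omega)\le F_a(\Omega')$ whenever $\Omega\Delta\Omega'\Subset U$ and $|\Omega\Delta\Omega'|<\delta$.
\end{defi}

\subsection{Capillary surfaces}
For a minimal surface $\Sigma$ we denote by $\nu$ a local unit normal, by $A=D\nu$ the second fundamental form and by $K=-|A|^2/2$ the Gauss curvature. Along $\partial\Sigma$, $\tau$ is a unit tangent vector and $\kappa=D_\tau\eta\cdot\tau$ is the geodesic curvature. The mean curvature of $\pM$ is $H=\dive_{\pM}N\ge0$.

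\begin{defi}[Capillary surfaces]
A \emph{capillary surface} in an open set $U$ is a proper $C^{2,\alpha}$ minimal immersion $X\colon\Sigma\to U$ of a surface with possibly empty boundary, such that $X(\Sigma)\subset\cM$, $X(\partial\Sigma)\subset\pM$ and $\eta\cdot N=\sin\theta$ on $\partial\Sigma$. It is \emph{stable} if, for all Lipschitz functions $u$ on $\Sigma$ with compact support,
\begin{equation}\label{eq:Q}
Q(u):=\int_\Sigma|\nabla u|^2-|A|^2u^2-\int_{\partial\Sigma}q\,u^2\ge0,\qquad\text{where }q=\frac{H}{\sin\theta}-\kappa .
\end{equation}
\end{defi}

We often omit $X$ and write $x$ for the position vector. On $\partial\Sigma$ we have $N=\sin\theta\,\eta\pm a\nu$.

Near a boundary point, once $\pM$ has been flattened, a capillary surface is the graph over a half-disc of a solution of a quasilinear elliptic equation with a conormal boundary condition. The Schauder theory for such problems (see e.g.\ \cite{Lieberman}), together with its interior version, gives two standard facts.
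\begin{itemize}
\item[(S1)] A minimal surface which satisfies the angle condition and is $C^{1,\beta}$ up to the boundary, for some $\beta>0$, is $C^{2,\alpha}$ up to the boundary.
\item[(S2)] There are $c,C$, depending only on $\M$ and $\theta$, with the following property. Let $\Sigma\ni x$ be a capillary surface in $B_s(x)$, with $s\le1$ and $|A|\le1/s$. Then the intrinsic ball of center $x$ and radius $cs$, dilated by $1/s$, lies in a graph over a disc or half-disc with $C^{2,\alpha}$ norm at most $C$. In particular, for $t\le cs$, the intrinsic ball of radius $t$ has area at least $ct^2$, and $|A|$ oscillates on it by at most $Cs^{-1}(t/s)^\alpha$.
\end{itemize}

\begin{theorem}[Regularity of minimizers]\label{thm:reg}
If $\Omega$ is a local minimizer in $U$, then $\Sigma=\overline{\partial_i\Omega}\cap U$ is a (possibly empty) embedded stable capillary surface in $U$. Moreover $\partial\Sigma=\Sigma\cap\pM$, and the outer normal $\nu$ of $\Omega$ along $\Sigma$ satisfies $\nu\cdot N=a$ on $\partial\Sigma$.
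\end{theorem}

A local minimizer minimizes $F_a$ in all small balls compactly contained in $U$. Thus interior regularity is classical. The $C^{1,\beta}$ regularity at the boundary and the angle condition are Taylor's theorem \cite{Taylor}; see also \cite[Theorem 1.10 and Corollary 1.4]{DM1} and \cite[Theorem 1.5]{DM2}, where $\pM\in C^{1,1}$ suffices. Then (S1) applies. Stability holds because $Q$ is the second variation of $F_a$ \cite[Appendix]{RS}. This formula needs only $C^2$ data: one extends $\Sigma$ slightly across $\pM$, moves it by a smooth flow, intersects it with $\M$, and differentiates the first variation at time zero.

\section{The min-max argument}\label{sec:minmax}

\subsection{The min-max value}
A \emph{continuum} is a non-empty compact connected set. We use two elementary properties of compact metric spaces \cite[Chapters IV and V]{Nadler}.
\begin{itemize}
\item[(C1)] If a connected component does not meet a closed set $\T$, then it is contained in an open and closed set which does not meet $\T$.
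\item[(C2)] Every sequence of continua has a subsequence which converges to a continuum in the Hausdorff distance.
\end{itemize}
We write $\Omega\sim_\lambda\Omega'$ if $\Omega$ and $\Omega'$ belong to the same connected component of $\K_\lambda$, and we define
\[
m_0=\inf\{\lambda:\emptyset\sim_\lambda\M\}.
\]

\begin{lemma}\label{lem:m0}
We have $F_a(\emptyset)<F_a(\M)<m_0<\infty$ and $\emptyset\sim_{m_0}\M$.
\end{lemma}

\begin{proof}
The path $t\mapsto\M\cap\{x_1<t\}$ shows that $m_0<\infty$. The infimum is attained by (C2) and lower semicontinuity. For the lower bound we argue as in \cite[Section 4]{DD}. The divergence theorem for $N$ gives $\hn(\partial_bE)\le\hn(\partial_iE)+C|E|$. By \eqref{eq:complement} and the relative isoperimetric inequality,
\[
F_a(\M\setminus E)-F_a(\M)\ge(1-a)c\,v^{2/3}-Cv\qquad\text{if }|E|=v\le|\M|/2 .
\]
Fix $v$ so that the right-hand side is positive. A connected family containing $\emptyset$ and $\M$ contains a set of volume $|\M|-v$, hence $m_0>F_a(\M)$.
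\end{proof}

\begin{lemma}[Contraction of small sets]\label{lem:contraction}
For every $p\in\cM$ there is $R=R(p)>0$ such that $\M\setminus\overline{B_R(p)}$ is connected and the closed families
\[
\T_0=\{\Omega:\Omega\subset B_R(p)\},\qquad\T_1=\{\Omega:\M\setminus\Omega\subset B_R(p)\}
\]
have the following property: $\Omega\sim_{F_a(\Omega)}\emptyset$ if $\Omega\in\T_0$, and $\Omega\sim_{F_a(\Omega)}\M$ if $\Omega\in\T_1$.
\end{lemma}

\begin{proof}
Let $p=0$. For small $R$ the set $\M\setminus\overline{B_R}$ is connected, and by \eqref{eq:Y} the flow of $-Y$ maps $B_R$ into itself and shrinks it to $0$. The images $E_t$ of a set $E\subset\M\cap B_R$ therefore form a continuous path, $t\in[0,\infty]$, from $E$ to $\emptyset$. The areas $I(t)=\hn(\partial_iE_t)$ and $W(t)=\hn(\partial_bE_t)$ satisfy
\[
I'\le-(2-C_0R)I,\qquad-(2+C_0R)W\le W'\le0 .
\]
Moreover $(1-CR)W\le I$. For $0\in\pM$ this is the divergence theorem for the constant field $N(0)$, while for $0\in\M$ we may assume $W=0$. Since $a<1$, for small $R$ both $F_a(E_t)=I+aW$ and $F_a(\M\setminus E_t)=F_a(\M)+I-aW$ are non-increasing.
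\end{proof}

\subsection{Existence of non-trivial local minimizers}
The next proposition is the core of the proof.

\begin{proposition}\label{prop:dichotomy}
At least one of the following holds.
\begin{itemize}
\item[(i)] There is a set $\Omega\ne\emptyset,\M$ which is a local minimizer in a neighborhood of each point of $\cM$.
\item[(ii)] There are $p\in\cM$, $R>0$, radii $r_j\downarrow0$ and local minimizers $\Omega_j$ in $\R^3\setminus\overline{B_{r_j}(p)}$ such that $F_a(\Omega_j)\le m_0$ and $\partial_i\Omega_j\not\subset\overline{B_R(p)}$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume that (ii) fails. Given $p\in\cM$, let $R,\T_0,\T_1$ be as in Lemma \ref{lem:contraction}. Then there is a ball $B=B_r(p)$, with $r<R$, such that every local minimizer $\Xi\in\K_{m_0}$ in $\R^3\setminus\overline B$ has $\partial_i\Xi\subset\overline{B_R(p)}$, and hence belongs to $\T_0\cup\T_1$. We fix such a ball for each $p$.

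\step{1}{For every $p$ and every $\Omega\in\K_{m_0}$, the component of $\Omega$ in the compact space
\[
\mathcal X=\{\Xi:F_a(\Xi)\le F_a(\Omega),\ \Xi\cap B=\Omega\cap B\}
\]
meets $\T_0\cup\T_1$.}
Otherwise, by (C1), $\Omega$ lies in an open and closed subset $\mathcal U$ of $\mathcal X$ which does not meet $\T_0\cup\T_1$. Let $\Xi$ minimize $F_a$ on the compact set $\mathcal U$. A set which agrees with $\Xi$ in $B$ and has smaller energy belongs to $\mathcal X\setminus\mathcal U$, and this closed set is at positive distance from $\Xi$. So $\Xi$ is a local minimizer in $\R^3\setminus\overline B$, against the choice of $B$.

\step{2}{Choice of $\Omega$.}
By Step 1 and Lemma \ref{lem:contraction}, each $\Omega\in\K_{m_0}$ satisfies $\Omega\sim_{F_a(\Omega)}\emptyset$ or $\Omega\sim_{F_a(\Omega)}\M$. By Lemma \ref{lem:m0}, it follows that $\K_{m_0}$ is connected, and that $\{F_a<m_0\}$ is the disjoint union of the non-empty families
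\[
\V_0=\{\Omega:F_a(\Omega)<m_0,\ \Omega\sim_{F_a(\Omega)}\emptyset\},\qquad
\V_1=\{\Omega:F_a(\Omega)<m_0,\ \Omega\sim_{F_a(\Omega)}\M\}.
\]
An element of $\K_{m_0}$ outside $\overline{\V_0}\cup\overline{\V_1}$ is a local minimizer in $\R^3$ with energy $m_0$, so it satisfies (i). We may thus assume that $\K_{m_0}=\overline{\V_0}\cup\overline{\V_1}$. By connectedness there is
\[
\Omega\in\overline{\V_0}\cap\overline{\V_1},
\]
and we show that this set satisfies (i).

\step{3}{For every $p$ and $i=0,1$ there is a continuum $\cC_i\subset\K_{m_0}$ which contains $\Omega$, meets $\T_i$, and consists of sets that agree with $\Omega$ in $B$. Moreover $F_a(\Omega)=m_0$.}
Choose, independently of $p$, sets $\Omega_k\in\V_0$ such that $\Omega_k\to\Omega$ and $\mu_{\Omega_k}$ converges weakly$^*$ to a measure $\mu$. Then $\mu\ge\mu_\Omega$ and $\mu(\R^3)=\lim F_a(\Omega_k)\le m_0$.

Apply Step 1 to $\Omega_k$. The resulting continuum cannot meet $\T_1$, because $\Omega_k\notin\V_1$. Hence it meets $\T_0$. By (C2), a subsequence of these continua converges to a continuum $\cC_0$. This contains $\Omega$, meets $\T_0$, and consists of sets that agree with $\Omega$ in $B$.

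Each $\Xi\in\cC_0$ is a limit of sets $\Xi_k$ with $F_a(\Xi_k)\le F_a(\Omega_k)$ and $\Xi_k\cap B=\Omega_k\cap B$. For $\chi\in C_c(B;[0,1])$ we have
\[
\int(1-\chi)\,d\mu_{\Xi_k}\le F_a(\Omega_k)-\int\chi\,d\mu_{\Omega_k}.
\]
Passing to the limit and adding $\int\chi\,d\mu_\Xi=\int\chi\,d\mu_\Omega$, we find
\begin{equation}\label{eq:defect}
F_a(\Xi)\le\mu(\R^3)-\int\chi\,d(\mu-\mu_\Omega)\qquad\text{for all }\Xi\in\cC_0 .
\end{equation}
In particular $\cC_0\subset\K_{m_0}$. The continuum $\cC_1$ is obtained from $\V_1$ in the same way.

Suppose that $F_a(\Omega)<m_0$. Then the right-hand side of \eqref{eq:defect} is less than $m_0$ for suitable $p$ and $\chi$. This is clear if $\mu=\mu_\Omega$; otherwise take $p$ in the support of $\mu-\mu_\Omega$ and $\chi(p)=1$. By Lemma \ref{lem:contraction}, $\Omega\sim_\lambda\emptyset$ for some $\lambda<m_0$. In the same way $\Omega\sim_{\lambda'}\M$ for some $\lambda'<m_0$, against the definition of $m_0$. So $F_a(\Omega)=m_0$, and $\Omega\ne\emptyset,\M$ by Lemma \ref{lem:m0}.

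\step{4}{For every $p$, the set $\Omega$ minimizes $F_a$ in $B$.}
Suppose that $\Omega'\Delta\Omega\Subset B$ and $F_a(\Omega')=F_a(\Omega)-\e$ with $\e>0$. On the continuum $\cC_0\cup\cC_1$, the map
\[
\Xi\longmapsto(\Xi\setminus B)\cup(\Omega'\cap B)
\]
is an isometry and lowers $F_a$ by exactly $\e$. It preserves membership of $\T_0$ and $\T_1$, since $B\subset B_R(p)$. Its image is therefore a continuum in $\K_{m_0-\e}$ which meets both $\T_0$ and $\T_1$. Lemma \ref{lem:contraction} gives $\emptyset\sim_{m_0-\e}\M$, a contradiction.
\end{proof}

In case (i), Theorem \ref{thm:main} follows at once from Theorem \ref{thm:reg}. The rest of the paper deals with case (ii).

\section{Monotonicity, curvature estimates and compactness}\label{sec:compactness}

\subsection{Three estimates}
The estimates of this subsection are of a standard type, and we include their proofs. The first is a form of the monotonicity formula, compare \cite[Section 3.1]{DD}. In its statement $r=0$ is allowed, with $B_0=\emptyset$.

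\begin{lemma}[Area growth]\label{lem:area}
Let $0\in\cM$ and let $\rho>0$ be small enough. There is $C$ such that, for every $r\ge0$, every local minimizer $\Omega$ in $B_\rho\setminus\overline{B_r}$ and every $s>\sqrt r$,
\[
\frac{\mu_\Omega(B_s\setminus B_{2r})}{s^2}+\int_{\R^3\setminus B_s}\frac{(x\cdot\nu)^2}{|x|^4}\,d\mu_\Omega\le CF_a(\Omega),
\]
where $\nu$ is the unit normal of $\partial^*\Omega$.
\end{lemma}

\begin{proof}
Let $\rho\le\min\{1,1/(5C_0)\}$ be such that \eqref{eq:Y} holds in $B_\rho$. We may assume that $s<\rho/2$, so that $2r<s$, and by approximation that $\mu_\Omega(\partial B_s)=0$. Write $t=|x|$ and $S=\nu^\perp$. For a non-negative function $f=f(t)$, \eqref{eq:Y} gives
\[
\dive_S(fY)\ge2f+tf'-f'\,\frac{(x\cdot\nu)^2}{t}-C_0\big(tf+t^2|f'|\big).
\]
Take $f(t)=t^{-2}+5C_0t^{-1}$ for $t\ge s$, and $f(t)=f(s)$ for $t\le s$. For $s<t<\rho$ we have $2f+tf'=5C_0/t\ge C_0(tf+t^2|f'|)$. Hence
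\[
\dive_S(fY)\ge s^{-2}\ \text{ in }B_s,\qquad\dive_S(fY)\ge2(x\cdot\nu)^2|x|^{-4}\ \text{ in }B_\rho\setminus\overline{B_s}.
\]
Let $\chi=\chi(t)\in[0,1]$ be a cut-off with compact support in $B_\rho\setminus\overline{B_r}$, equal to $1$ for $2r\le t\le\rho/2$, with $0\le\chi'\le2/r$ for $t<2r$ and $|\chi'|\le4/\rho$ elsewhere. The field $\chi fY$ is tangent to $\pM$. Smoothing $f$ at $t=s$, the vanishing of the first variation gives
\[
\int\chi\dive_S(fY)\,d\mu_\Omega=-\int\chi'f\,\frac{P_Sx\cdot Y}{t}\,d\mu_\Omega\le CF_a(\Omega).
\]
For the last inequality in the region $t<2r$, we used that $P_Sx\cdot Y\ge-C_0t^3$ and $rf(s)\le2$. The region $t\ge\rho/2$ contributes at most $CF_a(\Omega)$ to the integral in the statement, so the lemma follows.
\end{proof}

The second estimate adapts to a curved wall the test function used in a half-space in \cite{HS,LZZ,DD}.

\begin{lemma}[Stability inequality]\label{lem:stability}
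Let $\Sigma$ and $U$ be as in Theorem \ref{thm:reg}. For every Lipschitz function $\zeta$ with compact support in $U$,
\[
\int_\Sigma|A|^2\zeta^2\le C(\M,\theta)\int_\Sigma|\nabla\zeta|^2+\zeta^2 .
\]
\end{lemma}

\begin{proof}
Let $\varphi=1-a\,\nu\cdot N\ge1-a$ and $Z=-aA(N^\top)$, where $N^\top$ is the part of $N$ tangent to $\Sigma$. By the Codazzi equation $\dive A=0$, so
\[
\nabla\varphi=Z+O(1),\qquad\dive_\Sigma Z=(1-\varphi)|A|^2+O(|A|).
\]
On $\partial\Sigma$ we have $\varphi=\sin^2\theta$ and $N=\sin\theta\,\eta+a\nu$. Differentiating the last identity and using convexity, $\kappa\sin\theta+aA(\tau,\tau)=D_\tau N\cdot\tau\le H$. Thus
\[
Z\cdot\eta=-a\sin\theta\,A(\eta,\eta)=a\sin\theta\,A(\tau,\tau)\le q\varphi,
\]
and $\int_{\partial\Sigma}q\varphi^2\zeta^2\ge\int_\Sigma\dive_\Sigma(\varphi\zeta^2Z)$. It follows that
\begin{align*}
0\le Q(\varphi\zeta)&\le\int_\Sigma\varphi^2|\nabla\zeta|^2+\nabla(\varphi\zeta^2)\cdot(\nabla\varphi-Z)-\varphi\zeta^2\big(\varphi|A|^2+\dive_\Sigma Z\big)\\
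&\le C\int_\Sigma\big(|\nabla\zeta|^2+\zeta^2+\zeta^2|A|\big)-(1-a)\int_\Sigma\zeta^2|A|^2 ,
\end{align*}
and we conclude by Young's inequality.
\end{proof}

The third is the point selection argument of Choi and Schoen \cite{CS}.

\begin{lemma}[Curvature estimate]\label{lem:curvature}
Let $\Sigma$ be a capillary surface in a neighborhood of $\overline{B_s(y)}$, with $s\le1$, and let $m$ be the maximum of $(s-|x-y|)|A|$ on $\Sigma\cap\overline{B_s(y)}$. Then
\[
\min\{1,m\}^{2+2/\alpha}\le C(\M,\theta)\int_{\Sigma\cap B_s(y)}|A|^2 .
\]
\end{lemma}

\begin{proof}
Let $m>0$ be attained at $x$. Put $\bar m=\min\{1,m\}$ and $t=(s-|x-y|)/(2\max\{1,m\})$. In $B_t(x)$ we have $|A|\le2|A|(x)=\bar m/t$. By (S2), $|A|\ge\bar m/(4t)$ on an intrinsic ball of radius $c\,\bar m^{1/\alpha}t$, whose area is at least $c\,\bar m^{2/\alpha}t^2$.
\end{proof}

\subsection{Passage to the limit}

\begin{proposition}\label{prop:limit}
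Assume that case (ii) of Proposition \ref{prop:dichotomy} holds, with $p=0$. Then there is a non-empty connected stable capillary surface $X\colon\Sigma\to\R^3\setminus\{0\}$, injective on $\Sigma\setminus\partial\Sigma$, such that
\begin{equation}\label{eq:decay}
\hn(\Sigma\cap B_s)\le Cs^2\ \text{ for all }s>0,\qquad|x|\,|A|+\frac{|x\cdot\nu|}{|x|}\to0\ \text{ as }x\to0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Sigma_j$ be the surface associated with $\Omega_j$ by Theorem \ref{thm:reg}, and let $y\in\cM\setminus\{0\}$. For large $j$, Lemma \ref{lem:area}, centered at $y$ and with $r=0$, gives $\hn(\Sigma_j\cap B_s(y))\le C_ys^2$ for all $s$. Apply Lemma \ref{lem:stability} to the logarithmic cut-off which is $1$ on $B_{s^2}(y)$ and $0$ outside $B_s(y)$. For small $s$ we get
\[
\int_{\Sigma_j\cap B_{s^2}(y)}|A|^2\le\frac{C_y}{|\log s|}.
\]
By Lemma \ref{lem:curvature}, the curvature of $\Sigma_j$ is bounded near $y$, uniformly in $j$.

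By (S2) and the area bound, near $y$ the surface $\Sigma_j$ is thus covered by a bounded number of graphs with uniform $C^{2,\alpha}$ bounds. Along a diagonal subsequence these graphs converge in $C^2$. If two limit graphs have a common point which is interior to both, they coincide near it. Otherwise, being minimal, they would meet transversally somewhere, and $\Sigma_j$ would not be embedded. We identify the limit graphs at the points where they have the same germ. By unique continuation this produces a capillary surface in $\R^3\setminus\{0\}$, which is injective off its boundary. It is non-empty because $\Sigma_j\not\subset B_R$. Let $\Sigma$ be one of its components.

A test function $u$ on $\Sigma$ lifts to the sheets of $\Sigma_j$ which converge to $\Sigma$. If there are $k$ of them, the values of $Q$ on the lifts converge to $kQ(u)$. So $\Sigma$ is stable.

Lemma \ref{lem:area} with $r=r_j$ gives, in the limit, the area bound in \eqref{eq:decay} and
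\begin{equation}\label{eq:radial}
\int_\Sigma\frac{f^2}{|x|^2}<\infty,\qquad\text{where }f=\frac{|x\cdot\nu|}{|x|}.
\end{equation}
Next apply Lemma \ref{lem:stability} to a cut-off which is $0$ on $B_s$ and $1$ on $\cM\setminus B_{2s}$. By Lemma \ref{lem:area} we obtain $\int_{\Sigma_j\setminus B_{2s}}|A|^2\le C$ for large $j$, with $C$ independent of $s$. Hence $\int_\Sigma|A|^2<\infty$, and Lemma \ref{lem:curvature} in $B_{|x|/2}(x)$ shows that $|x|\,|A|\to0$. In particular $|\nabla f|\le C/|x|$ near $0$. By (S2), if $f(x)\ge\e$ and $x$ is near $0$, then $B_{|x|/2}(x)$ contributes at least $c\e^4$ to \eqref{eq:radial}. Therefore $f\to0$.
\end{proof}

\section{Regularity of the limit surface}\label{sec:regularity}

\subsection{Removal of the singular point}
Removable singularity theorems for stable surfaces are proved in \cite{GL} and, in the capillary case, in \cite{DD,LZZ}. Here we use a conformal parametrization. Recall that conformal coordinates on a $C^{2,\alpha}$ surface are $C^{2,\alpha}$ up to the boundary, by the Kellogg--Warschawski theorem.

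\begin{proposition}\label{prop:removable}
The surface $\Sigma$ of Proposition \ref{prop:limit} becomes a compact stable capillary surface in $\R^3$ after adding finitely many points, all mapped to $0$.
\end{proposition}

\begin{proof}
We may assume that $\Sigma$ accumulates at $0$, since otherwise it is already compact.

\step{1}{The ends of $\Sigma$.}
If $\partial\Sigma$ accumulates at $0$, then $0\in\pM$, so that $x\cdot N=O(|x|^2)$ on $\partial\Sigma$. By \eqref{eq:decay} it follows that $x\cdot\eta=o(|x|)$. Hence, in any case, near $0$ the proper function $|x|$ has no critical points on $\Sigma$ or on $\partial\Sigma$. For small $s_0$ it identifies $\Sigma\cap\overline{B_{s_0}}$ with $\Gamma\times(0,s_0]$, where $\Gamma$ is a finite union of circles and compact arcs. So $\Sigma$ has finitely many ends, which are annuli or strips.

Let $\zeta_\e$ be the logarithmic cut-off which is $0$ on $B_{\e^2}$ and $1$ outside $B_\e$. The area bound gives $\int_\Sigma|\nabla\zeta_\e|^2\to0$. Thus each annulus has infinite modulus and is conformally a punctured disc. The same holds for the double of a strip along its two sides. So a strip is conformally $\{z=z_1+iz_2:0<|z|\le1,\ z_2\ge0\}$. In both cases $X$ is conformal and harmonic, and it extends continuously by $X(0)=0$.

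\step{2}{Annuli.}
The map $X$ extends harmonically to the disc. Suppose that $0$ is a branch point. After a rotation and a $C^1$ change of variable, $X=(w^k,f(w))\in\mathbb C\times\R$ with $k\ge2$. The function $f(w)-f(e^{2\pi i/k}w)$ has zero mean on circles around $0$, so it vanishes at some $w\ne0$. This contradicts injectivity. Hence $X$ is an immersion at $0$.

\step{3}{Strips.}
Now $0\in\pM$. By (S2) and the area bound, the arc $\{|x|=s\}$ of the strip is covered by a bounded number of intrinsic balls of radius $cs$. By \eqref{eq:decay}, the oscillation of $\nu$ on this arc tends to $0$ with $s$. At its endpoints $\nu\cdot N=\pm a$. We can therefore orient the strip so that $\nu\cdot N=a$ on both sides, and then
\begin{equation}\label{eq:angle}
\nu\cdot N(0)\to a\qquad\text{as }z\to0 .
\end{equation}
From now on we work in a small half-disc around $z=0$.

We first show that $X$ is Lipschitz. Let $d$ be the distance from $\pM$, which is concave in $\cM$ and $C^2$ near $\pM$, and let $h=d\circ X$. By \eqref{eq:angle}, $|\nabla^\Sigma d|\to\sin\theta$, hence $|\nabla X|\le C|\nabla h|$ by conformality. Since $X$ is harmonic, for some $L>0$
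\[
-L|\nabla h|^2\le\Delta h=\sum_{k=1}^2D^2d(\partial_kX,\partial_kX)\le0 .
\]
So $h$ is superharmonic and $v=e^{Lh}-1$ is subharmonic. Both are continuous, non-negative and not identically zero, and both vanish on $\{z_2=0\}$. Comparison with harmonic functions gives
\[
cz_2\le h\qquad\text{and}\qquad v\le Cz_2 .
\]
Let $D_t$ be the disc of center $z$ and radius $t$. The mean value inequality for $|\nabla X|^2$ and Caccioppoli's inequality for $v$ yield
\[
|\nabla X(z)|^2\le\frac{C}{z_2^2}\int_{D_{z_2/2}}|\nabla v|^2\le\frac{C}{z_2^2}\sup_{D_{z_2}}v^2\le C .
\]
Thus $X$ is Lipschitz and $\Delta h$ is bounded. Consequently $h$ is $C^{1,1/2}$ up to $\{z_2=0\}$, and $\nabla h(0)\ne0$ because $h\ge cz_2$.

Next we show that $\nu$ is H\"older continuous. Let $g$ be the stereographic projection of $\nu$ from $N(0)$. It is holomorphic or antiholomorphic. By \eqref{eq:angle}, $\log|g|=\operatorname{artanh}(\nu\cdot N(0))$ is harmonic and continuous up to $z=0$. Its boundary values are Lipschitz, because $X$ is Lipschitz and on $\partial\Sigma$
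\[
\big|\partial_\tau\big(\nu\cdot N(0)\big)\big|=\big|\partial_\tau\big(\nu\cdot(N(0)-N)\big)\big|\le C\big(|x|\,|A|+1\big)\le C .
\]
Hence $\log|g|$ and its harmonic conjugate are $C^{0,1/2}$ up to $\{z_2=0\}$, and so is $\nu$.

Finally, the field $e=\nabla^\Sigma d/|\nabla^\Sigma d|^2$ is $C^{0,1/2}$, and conformality gives
\[
\partial_2X=\pm\,\nu\times\partial_1X,\qquad\partial_1X=(\partial_1h)\,e\mp(\partial_2h)\,\nu\times e .
\]
So $X$ is a $C^{1,1/2}$ immersion up to $z=0$, and the angle condition holds there by continuity. By (S1) the extended surface is of class $C^{2,\alpha}$.

\step{4}{Stability.}
On the compact surface so obtained, $A$ and $q$ are bounded. Hence $Q(u)=\lim_{\e\to0}Q(\zeta_\e u)\ge0$ for every Lipschitz function $u$.
\end{proof}

\subsection{Embeddedness}
Two sheets of a limit of embedded capillary surfaces may touch at the wall, leaning in opposite directions. The maximum principle does not exclude this, but we now show that global stability does. The test function below was suggested by the injectivity criterion for curves in \cite{CG} and by the use of harmonic forms in \cite{Ros}.

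\begin{proposition}\label{prop:embedded}
Let $X\colon\Sigma\to\R^3$ be a compact connected stable capillary surface. Then $X(\Sigma\setminus\partial\Sigma)\subset\M$, $\Sigma$ is a disc, and $X$ is injective on $\partial\Sigma$.
\end{proposition}

\begin{proof}
There are no closed minimal surfaces in $\R^3$, so $\partial\Sigma\ne\emptyset$. If an interior point were mapped to $\pM$, the maximum principle would force $\Sigma$ into a supporting plane of $\M$. Then $\eta\cdot N=0$ on $\partial\Sigma$, which is false. This proves the first claim.

If $\Sigma$ is flat, then $X$ is a covering of a plane section of $\cM$, hence a diffeomorphism onto it, and we are done. Otherwise $\int_\Sigma K<0$, and by $H\ge0$ and the Gauss--Bonnet formula
\[
0\le Q(1)\le2\int_\Sigma K+\int_{\partial\Sigma}\kappa<2\pi\chi(\Sigma).
\]
So $\Sigma$ is a disc.

Suppose that two distinct points $p_\pm\in\partial\Sigma$ have the same image, which we take as the origin. Parametrize $\Sigma\setminus\{p_\pm\}$ conformally by $(s,t)\in\R\times[0,\pi]$, with $p_\pm$ at $s=\pm\infty$. Let $e^\omega=|X_s|=|X_t|$ and
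\[
u=e^{-\omega}|X|,\qquad G=\frac{X\cdot X_s}{|X_s|^2},\qquad\sigma=\frac{|X|\,|X_{ss}|}{|X_s|^2}.
\]
In the conformal coordinate $w=e^{\mp(s+it)}$ centered at $p_\pm$, the map $X$ is $C^2$, vanishes at $w=0$, and has a non-zero conformal differential there. Hence $u$ is Lipschitz on $\Sigma$ and, uniformly in $t$,
\begin{equation}\label{eq:ends}
u\to1,\qquad\omega_s\to\mp1,\qquad G\to\mp1\qquad\text{as }s\to\pm\infty .
\end{equation}

Below, $\nabla$, $\Delta$, the outer normal derivative $\partial_n$ and $\iint$ refer to the flat strip. We have $Ke^{2\omega}=-\Delta\omega$ and $\kappa e^\omega=\partial_n\omega$. Integrating by parts and using \eqref{eq:ends},
\[
\int_\Sigma Ku^2+\int_{\partial\Sigma}\kappa u^2=2\pi+\iint\nabla\omega\cdot\nabla(u^2).
\]
Since $-|A|^2=K-|K|$ and $H\ge0$, this gives
\[
Q(u)\le2\pi+\iint\Big[|\nabla u+u\nabla\omega|^2-u^2\big(|\nabla\omega|^2+|K|e^{2\omega}\big)\Big].
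\]
The vector $\nabla u+u\nabla\omega=e^{-\omega}\nabla|X|$ has length at most $1$. The tangential part of $X_{ss}$ is $\omega_sX_s-\omega_tX_t$, and its normal part has squared length at most $|K|e^{4\omega}$. Therefore $u^2(|\nabla\omega|^2+|K|e^{2\omega})\ge\sigma^2$, and the integrand is at most $1-\sigma^2\le2(1-\sigma)$. On the other hand $\partial_s(X_s/|X_s|^2)$ has length $|X_{ss}|/|X_s|^2$, so that $G_s\ge1-\sigma$. By \eqref{eq:ends} we conclude that
\[
Q(u)\le2\pi+2\lim_{T\to\infty}\int_0^\pi\big(G(T,t)-G(-T,t)\big)\,dt=-2\pi ,
\]
which contradicts stability.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We apply Proposition \ref{prop:dichotomy}. In case (i), the set $\overline{\partial_i\Omega}$ is non-empty, and it is the required surface by Theorem \ref{thm:reg}.

In case (ii), Propositions \ref{prop:limit} and \ref{prop:removable} give a compact connected stable capillary surface $X\colon\Sigma\to\R^3$. By Proposition \ref{prop:embedded}, $X$ maps the interior into $\M$ and is injective on the boundary. By Proposition \ref{prop:limit}, two distinct interior points can have the same image only if both were added in Proposition \ref{prop:removable}. Two minimal discs would then meet at an isolated interior point, which the maximum principle forbids. Hence $X$ is an embedding. \qed

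\begin{thebibliography}{99}

\bibitem{Cheng} D.~R. Cheng, \emph{Existence of constant mean curvature disks in $\R^3$ with capillary boundary condition}, arXiv:2310.08300.

\bibitem{CLS} O.~Chodosh, Y.~Liokumovich, L.~Spolaor, \emph{Singular behavior and generic regularity of min-max minimal hypersurfaces}, Ars Inven. Anal. (2022), Paper No.~2.

\bibitem{CS} H.~I. Choi, R.~Schoen, \emph{The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature}, Invent. Math. 81 (1985), 387--394.

\bibitem{CG} M.~Chuaqui, J.~Gevirtz, \emph{Simple curves in $\R^n$ and Ahlfors' Schwarzian derivative}, Proc. Amer. Math. Soc. 132 (2004), 223--230.

\bibitem{CD} T.~H. Colding, C.~De Lellis, \emph{The min-max construction of minimal surfaces}, Surveys in Differential Geometry VIII (2003), 75--107.

\bibitem{Courant} R.~Courant, \emph{Dirichlet's principle, conformal mapping, and minimal surfaces}, Interscience, 1950.

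\bibitem{DT} C.~De Lellis, D.~Tasnady, \emph{The existence of embedded minimal hypersurfaces}, J. Differential Geom. 95 (2013), 355--388.

\bibitem{DD} L.~De Masi, G.~De Philippis, \emph{Min-max construction of minimal surfaces with a fixed angle at the boundary}, arXiv:2111.09913.

\bibitem{DM1} G.~De Philippis, F.~Maggi, \emph{Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law}, Arch. Ration. Mech. Anal. 216 (2015), 473--568.

\bibitem{DM2} G.~De Philippis, F.~Maggi, \emph{Dimensional estimates for singular sets in geometric variational problems with free boundaries}, J. Reine Angew. Math. 725 (2017), 217--234.

\bibitem{GZ} R.~Gao, M.~Zhu, \emph{Existence of disks with prescribed mean curvature and contact angle in arbitrary codimension}, arXiv:2609.28410.

\bibitem{GJ} M.~Gr\"uter, J.~Jost, \emph{On embedded minimal disks in convex bodies}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 3 (1986), 345--390.

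\bibitem{GL} R.~Gulliver, H.~B. Lawson, \emph{The structure of stable minimal hypersurfaces near a singularity}, Proc. Sympos. Pure Math. 44 (1986), 213--237.

\bibitem{HS} H.~Hong, A.~B. Saturnino, \emph{Capillary surfaces: stability, index and curvature estimates}, J. Reine Angew. Math. 803 (2023), 233--265.

\bibitem{LZZ} C.~Li, X.~Zhou, J.~J. Zhu, \emph{Min-max theory for capillary surfaces}, arXiv:2111.09924.

\bibitem{Lieberman} G.~M. Lieberman, \emph{Oblique derivative problems for elliptic equations}, World Scientific, 2013.

\bibitem{Maggi} F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{Nadler} S.~B. Nadler, \emph{Continuum theory: an introduction}, Marcel Dekker, 1992.

\bibitem{Pitts} J.~T. Pitts, \emph{Existence and regularity of minimal surfaces on Riemannian manifolds}, Princeton University Press, 1981.

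\bibitem{Ros} A.~Ros, \emph{One-sided complete stable minimal surfaces}, J. Differential Geom. 74 (2006), 69--92.

\bibitem{RS} A.~Ros, R.~Souam, \emph{On stability of capillary surfaces in a ball}, Pacific J. Math. 178 (1997), 345--361.

\bibitem{Song} A.~Song, \emph{Embeddedness of least area minimal hypersurfaces}, arXiv:1511.02844.

\bibitem{Taylor} J.~E. Taylor, \emph{Boundary regularity for solutions to various capillarity and free boundary problems}, Comm. Partial Differential Equations 2 (1977), 323--357.

\end{thebibliography}

\end{document}
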